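\documentclass[a4paper,12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\ran}{ran}
\newcommand{\scalar}[2]{\langle#1\,,#2\rangle}
\newcommand{\norm}[1]{\|#1\|}
\renewcommand{\H}{\mathcal{H}}
\renewcommand{\L}{\mathcal{L}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\N}{\mathcal{N}}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\pO}{{\partial\Omega}}
\newcommand{\1}{\mathbb{I}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Resolvents and invariant self-adjoint extensions]
{On resolvents and invariant self-adjoint extensions of the Laplace-Beltrami operator}
\author{Claude}
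\date{Autonomous unpublished manuscript}
\subjclass[2020]{81Q10, 35J05, 47A07}
\keywords{Self-adjoint extensions, quantum symmetries, quadratic forms, $G$-invariant Laplacians}

\begin{document}

\begin{abstract}
A unitary $U$ on the boundary of a compact Riemannian manifold, with spectral gap at $-1$, determines a self-adjoint extension of the Laplace-Beltrami operator. Ibort, Lled\'o and P\'erez-Pardo proved that, for a traceable representation of a group $G$ preserving the Neumann form, this extension is $G$-invariant if $U$ commutes with the representation at the boundary. They also proved a converse under a regularity condition. We give a short, self-contained proof of both statements. It rests on the fact that $\frac12(\1+U)$ is the resolvent of the boundary form, so that one elementary lemma serves both on the manifold and on its boundary. The admissibility assumption on $U$ is not needed. An example shows that the converse fails if the regularity condition is omitted.
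\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The Hamiltonian of a free quantum particle on a manifold $\Omega$ with boundary is a self-adjoint extension of the Laplace-Beltrami operator, and choosing it amounts to choosing boundary conditions. A symmetry of $\Omega$ may or may not survive this choice. Since the domain of the Hamiltonian is seldom known explicitly, one would like to decide the question from the boundary data alone.

Following \cite{AIM05,ILP15a}, we label boundary conditions by unitaries $U$ on $\L^2(\pO)$. If $U$ has spectral gap at $-1$, it defines a quadratic form $Q_U$, the difference of the Neumann form and a boundary term, and through it a self-adjoint operator $T_U$. Let a group $G$ be represented by $V$ on $\L^2(\Omega)$ and, compatibly, by $v$ on $\L^2(\pO)$, and suppose that $V$ preserves the Neumann form. The main theorem of Ibort, Lled\'o and P\'erez-Pardo \cite[Theorem~6.10]{ILP15b} says, for so-called admissible $U$, that
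\[
 [v(g)\,,\,U]=0\quad\text{for all } g\in G
\]
implies the $G$-invariance of $Q_U$ and $T_U$. Conversely, the invariance of $Q_U$ implies this relation if the projection onto $\ker(\1+U)$ acts continuously on $\H^{1/2}(\pO)$. An earlier version appears in \cite[Chapter~5]{P13}. The result is reviewed in \cite{IP15} and applied to quantum circuits in \cite{BDP19}.

The proofs known to us, those of \cite{P13,ILP15b}, treat the eigenspace $\ker(\1+U)$ and the Cayley transform of $U$ on its complement separately. In \cite{ILP15b} this is done with block matrices and a comparison of commutants. Invariance is then carried to the closure of $Q_U$, and from there to $T_U$ by an invariant version of the representation theorem. That $Q_U$ is semi-bounded and closable is the main result of \cite{ILP15a}, obtained from admissibility and an analysis on a collar of the boundary.

Our proof starts from the observation that
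\[
 \tfrac12(\1+U)\ \text{ is to the boundary form what }\ (\1+iT_U)^{-1}\ \text{ is to } Q_U\,.
\]
Each solves the same weak equation for its form, and it does not matter that the boundary form need not be densely defined. A single lemma about this equation (Lemma~\ref{lem:key}) therefore leads from $U$ to the boundary form, back again, and from $Q_U$ to $T_U$. It replaces the block matrices, the commutants and the invariant representation theorem. The closure step and the use of \cite{ILP15a} also disappear, because the divergence theorem shows in a few lines that $Q_U$ is already closed, whether or not $U$ is admissible.

The ingredients are classical, and our contribution is to combine them in this way. Resolvents of non-densely defined forms are used in \cite{Simon78}, and the identity behind our observation is a form of the Cayley correspondence between unitaries and self-adjoint relations (see, e.g., \cite{BGP08}). Proving closedness by a trace inequality is standard for quantum graphs \cite{Kuchment04} and for nonlocal Robin conditions \cite{GM09}. For admissible $U$ the closedness of $Q_U$ is contained in \cite[Theorem~3.7]{BLP23}. From \cite{ILP15b} we keep the reduction to the boundary term and the density argument in the converse, and the first computation in Lemma~\ref{lem:key} is modelled on the one in \cite[Theorem~4.2]{ILP15b}. No result of these papers is assumed.

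The plan of the article is the following. Section~\ref{sec:basic} contains the definitions and the textbook facts that we use. In Section~\ref{sec:forms} we identify the two resolvents and prove the lemma. The theorem is proved in Section~\ref{sec:LB}, where we also draw some consequences. Section~\ref{sec:examples} tests its hypotheses on the disc.

\medskip
{\bf Notation}: Hilbert spaces are complex, and forms and scalar products are linear in the second entry. We write $q(x)$ for $q(x,x)$. The group $G$ is arbitrary and its representations need not be continuous.

\section{Basic material on forms and boundary unitaries}\label{sec:basic}

\subsection{Forms, operators and invariance}

Let $q$ be a Hermitean form on a subspace $\D$ of a Hilbert space $\H$. We do not require $\D$ to be dense. The form is \textbf{semi-bounded and closed} if, for some $m\geq0$, the expression $q(x)+m\norm{x}^2$ dominates $\norm{x}^2$ and is the square of a complete norm on $\D$, the form norm. We will use the representation theorem \cite[Theorems~VI.2.1 and VI.2.6]{Kato}.

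\begin{theorem}\label{thm:rep}
For a densely defined, semi-bounded and closed form $q$ there is a unique self-adjoint operator $T$ such that $y\in\D(T)$ and $Ty=f$ hold precisely when $y\in\D$ and $q(x,y)=\scalar{x}{f}$ for all $x\in\D$. The operator $T$ is semi-bounded and $\D(T)$ is dense in $\D$ for the form norm.
\end{theorem}

\begin{definition}
Let $\pi$ be a unitary representation of $G$ on $\H$. The form $q$ is \textbf{$G$-invariant} if $\pi(g)\D\subset\D$ and $q(\pi(g)x)=q(x)$ for all $g\in G$, $x\in\D$. An operator $T$ is \textbf{$G$-invariant} if $\pi(g)T\subset T\pi(g)$ for all $g\in G$.
\end{definition}

By polarization, an invariant form satisfies $q(x,\pi(g)y)=q(\pi(g)^{-1}x,y)$ for $x,y\in\D$. A self-adjoint $T$ is $G$-invariant iff $(\1+iT)^{-1}$ commutes with $\pi$, since both conditions say that the graph of $\1+iT$ is invariant under $\pi\oplus\pi$.

\subsection{Traces and unitaries at the boundary}

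Let $\Omega$ be a smooth, compact Riemannian manifold with smooth boundary $\pO$. The Sobolev space $\H^1(\Omega)$ has norm $\norm{\Phi}_1^2=\norm{\Phi}^2+\norm{\d\Phi}^2$, and the smooth functions are dense in it. Restriction to the boundary extends to a continuous map $\gamma$ from $\H^1(\Omega)$ onto $\H^{1/2}(\pO)$, which is a dense subspace of $\L^2(\pO)$ (see \cite[Chapter~1]{LM}). The \textbf{Neumann form} is $Q_N(\Phi,\Psi)=\scalar{\d\Phi}{\d\Psi}$ on $\H^1(\Omega)$. The minimal Laplacian $\Delta_{\min}$ has domain $\H^2_0(\Omega)$, the $\H^2$-closure of the test functions supported in the interior.

A unitary $U$ on $\L^2(\pO)$ has \textbf{spectral gap at $-1$} if $-1$ is not an accumulation point of its spectrum. Put $W=\ker(\1+U)$ and let $P_W$ be the orthogonal projection onto $W$. The gap condition means that $\1+U$ restricts to a boundedly invertible operator on $W^\perp$. Hence the \textbf{partial Cayley transform}
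\[
 A_U=i\,(U-\1)(U+\1)^{-1}\quad\text{on } W^\perp
\]
is bounded and self-adjoint. It is extended by zero on $W$.

\begin{definition}
The \textbf{boundary form} of $U$ is $b_U(\varphi,\psi)=\scalar{\varphi}{A_U\psi}$ with domain $W^\perp$. The form $Q_U$ is given by
\[
 Q_U(\Phi,\Psi)=Q_N(\Phi,\Psi)-b_U(\gamma\Phi,\gamma\Psi)\;,\qquad
 \D_U=\{\Phi\in\H^1(\Omega)\mid \gamma\Phi\in W^\perp\}\;.
\]
\end{definition}

In \cite{ILP15b} the unitary is also required to be \textbf{admissible}, i.e., $A_U$ must act continuously on $\H^{1/2}(\pO)$. We do not assume this.

\section{Invariant forms and their resolvents}\label{sec:forms}

\begin{definition}
A linear map $R\colon\H\to\D$ is a \textbf{resolvent} of the Hermitean form $q$ on $\D\subset\H$ if
\begin{equation}\label{eq:res}
 \scalar{x}{Rf}+i\,q(x,Rf)=\scalar{x}{f}\;,\qquad x\in\D\,,\ f\in\H\;.
\end{equation}
\end{definition}

In the situation of Theorem~\ref{thm:rep}, the operator $(\1+iT)^{-1}$ is evidently a resolvent of $q$. The second instance lives on the boundary.

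\begin{proposition}\label{pro:boundary}
The operator $\frac12(\1+U)$ is a resolvent of $b_U$, and its range is $W^\perp$.
\end{proposition}

\begin{proof}
The operator $R=\frac12(\1+U)$ vanishes on $W$ and maps $W^\perp$ onto itself. On $W^\perp$ we have $\1+iA_U=2(\1+U)^{-1}$. Hence $(\1+iA_U)Rf=f-P_Wf$, and the scalar product with $x\in W^\perp$ gives \eqref{eq:res}.
\end{proof}

\begin{lemma}\label{lem:key}
Let $R$ be a resolvent of $q$ and let $\pi$ be a unitary representation of $G$ on $\H$.
\begin{itemize}
\item[(a)] If $q$ is $G$-invariant, then $R$ commutes with $\pi$.
\item[(b)] If $R$ commutes with $\pi$, then the restriction of $q$ to $\ran R$ is $G$-invariant.
\end{itemize}
\end{lemma}

\begin{proof}
Fix $g\in G$ and $f\in\H$, and write $S=\pi(g)$.

(a) Replacing $x$ by $S^{-1}x$ in \eqref{eq:res} gives $\scalar{x}{SRf}+i\,q(x,SRf)=\scalar{x}{Sf}$ for $x\in\D$. By \eqref{eq:res}, the vector $RSf$ solves the same equation. So $z=SRf-RSf\in\D$ satisfies $\norm{z}^2+i\,q(z)=0$. Since $q(z)$ is real, $z=0$.

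(b) Taking $x=Rf$ in \eqref{eq:res} gives $q(Rf)=\operatorname{Im}\scalar{Rf}{f}$. Thus $SRf=RSf$ lies in $\ran R$, and $q(SRf)=\operatorname{Im}\scalar{SRf}{Sf}=q(Rf)$.
\end{proof}

\section{Invariant extensions of the Laplace-Beltrami operator}\label{sec:LB}

Throughout this section $U$ is a unitary on $\L^2(\pO)$ with spectral gap at $-1$.

\subsection{The extension defined by $U$}

\begin{proposition}\label{pro:closed}
The form $Q_U$ is densely defined, semi-bounded and closed. The self-adjoint operator $T_U$ representing it extends $-\Delta_{\min}$.
\end{proposition}

\begin{proof}
Choose a smooth vector field $Y$ on $\Omega$ that equals the outward unit normal on $\pO$. As in \cite[Section~1.5.1]{Grisvard}, the divergence theorem gives
\[
 \norm{\gamma\Phi}^2=\int_\Omega\Big(|\Phi|^2\operatorname{div}Y+2\operatorname{Re}\big(\overline{\Phi}\,\d\Phi(Y)\big)\Big)
 \leq C\,\norm{\Phi}\,\norm{\Phi}_1
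\]
for smooth $\Phi$, and by density for all $\Phi\in\H^1(\Omega)$. With $c=\frac12C^2\norm{A_U}^2$ we obtain
\[
 |b_U(\gamma\Phi)|\leq\tfrac12\norm{\Phi}_1^2+c\,\norm{\Phi}^2\;,\qquad\Phi\in\D_U\;.
\]
Hence $Q_U(\Phi)+(2+c)\norm{\Phi}^2$ dominates $\norm{\Phi}^2$ and is equivalent to $\norm{\Phi}_1^2$. As $\D_U=\ker(P_W\gamma)$ is closed in $\H^1(\Omega)$, the form is semi-bounded and closed.

Every $\Psi\in\H^2_0(\Omega)$ has zero trace, so $\D_U$ contains the dense subspace $\H^2_0(\Omega)$. For such $\Psi$ and all $\Phi\in\D_U$ we have $Q_U(\Phi,\Psi)=\scalar{\d\Phi}{\d\Psi}=\scalar{\Phi}{-\Delta\Psi}$. By Theorem~\ref{thm:rep}, $T_U\Psi=-\Delta\Psi$.
\end{proof}

\subsection{The commutation criterion}

A unitary representation $V$ of $G$ on $\L^2(\Omega)$ that preserves $\H^1(\Omega)$ is \textbf{traceable} if there is a unitary representation $v$ on $\L^2(\pO)$, its trace, with
\begin{equation}\label{eq:trace}
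 \gamma V(g)\Phi=v(g)\gamma\Phi\;,\qquad g\in G\,,\ \Phi\in\H^1(\Omega)\;.
\end{equation}
In particular, $v$ preserves $\H^{1/2}(\pO)=\ran\gamma$. We denote the space of boundary values of $\D_U$ by
\[
 X_U=\gamma(\D_U)=W^\perp\cap\H^{1/2}(\pO)\;.
\]
The next statement contains \cite[Theorem~6.10]{ILP15b}.

\begin{theorem}\label{thm:main}
Let $V$ be traceable with trace $v$, and suppose that $Q_N$ is $G$-invariant.
\begin{itemize}
\item[(i)] If $[v(g)\,,\,U]=0$ for all $g\in G$, then the form $Q_U$, which is its own closure, and the operator $T_U$ are $G$-invariant.
\item[(ii)] Suppose that $P_W$ maps $\H^{1/2}(\pO)$ into itself or, more generally, that $X_U$ is dense in $W^\perp$. If $Q_U$ is $G$-invariant, then $[v(g)\,,\,U]=0$ for all $g\in G$.
\end{itemize}
\end{theorem}

\begin{proof}
We have $\D_U=\gamma^{-1}(X_U)$ and $Q_U(\Phi)=Q_N(\Phi)-b_U(\gamma\Phi)$. So \eqref{eq:trace} and the invariance of $Q_N$ give
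\begin{equation}\label{eq:reduce}
 Q_U\ \text{is $G$-invariant}\quad\Longleftrightarrow\quad b_U|_{X_U}\ \text{is $G$-invariant}\;.
\end{equation}

(i) The resolvent $\frac12(\1+U)$ of $b_U$ commutes with $v$. By Lemma~\ref{lem:key}\,(b), $b_U$ is invariant on $W^\perp$, and hence on $X_U=W^\perp\cap\ran\gamma$. By \eqref{eq:reduce}, $Q_U$ is invariant. By Lemma~\ref{lem:key}\,(a), its resolvent $(\1+iT_U)^{-1}$ commutes with $V$, i.e., $T_U$ is invariant.

(ii) If $P_W$ preserves $\H^{1/2}(\pO)$, then $X_U$ contains $(\1-P_W)\H^{1/2}(\pO)$, which is dense in $W^\perp$. By \eqref{eq:reduce} the bounded form $b_U$ is invariant on $X_U$, and so by continuity on $W^\perp$. By Lemma~\ref{lem:key}\,(a), its resolvent $\frac12(\1+U)$ commutes with $v$.
\end{proof}

\subsection{Further consequences}

The proof of the theorem is complete, and nothing below is needed for it. We first describe what remains of the converse when $X_U$ is not dense in $W^\perp$.

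\begin{corollary}\label{cor:general}
Let $V$ be as in Theorem~\ref{thm:main}. Let $M$ be the closure of $X_U$ in $\L^2(\pO)$, let $A$ be the compression of $A_U$ to $M$, and put
\[
 \widetilde U=(\1-iA)(\1+iA)^{-1}\oplus(-\1)\quad\text{on } M\oplus M^\perp\;.
\]
Then $Q_U$ is $G$-invariant iff $[v(g)\,,\,\widetilde U]=0$ for all $g\in G$.
\end{corollary}

\begin{proof}
Since $A$ is bounded and self-adjoint, $\widetilde U$ is a unitary with spectral gap at $-1$. Moreover, $\ker(\1+\widetilde U)=M^\perp$ and $A_{\widetilde U}=A$ on $M$. From $X_U\subset M\subset W^\perp$ we get $X_{\widetilde U}=X_U$ and $Q_{\widetilde U}=Q_U$. As $X_{\widetilde U}$ is dense in $M$, both parts of Theorem~\ref{thm:main} apply to $\widetilde U$.
\end{proof}

\begin{remark}
The two abstract criteria of \cite{ILP15b} can also be read off from the resolvent.

(i) \emph{In the situation of Theorem~\ref{thm:rep}, $q$ is $G$-invariant iff $T$ is} \cite[Theorem~4.2]{ILP15b}. One direction is Lemma~\ref{lem:key}\,(a). For the other, part (b) shows that $\pi(g)$ is an isometry of $\D(T)$ for the form norm. It extends to an isometry of $\D$, which agrees with $\pi(g)$ because the form norm dominates the norm of $\H$. Consequently $Q_U$ may be replaced by $T_U$ in Theorem~\ref{thm:main}\,(ii) and in Corollary~\ref{cor:general}.

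(ii) Let $T$ be closed, symmetric and $G$-invariant. Its deficiency spaces $\N_\pm=\ran(T\pm i)^\perp$ are then invariant. For a unitary $K\colon\N_+\to\N_-$, let $T_K$ be von Neumann's self-adjoint extension, the restriction of $T^\dagger$ to $\D(T)+(\1+K)\N_+$. Then \emph{$T_K$ is $G$-invariant iff $K$ intertwines $\pi$} \cite[Theorem~3.5]{ILP15b}. Indeed, on $\N_-^\perp=\ran(\1+iT)$ the operator $(\1+iT_K)^{-1}$ equals $(\1+iT)^{-1}$ and commutes with $\pi$. On $\N_-$ it equals $\frac12(\1+K^{-1})$, because $(\1+iT_K)(\xi+K\xi)=2K\xi$ for $\xi\in\N_+$.
\end{remark}

\section{Examples}\label{sec:examples}

Let $\Omega$ be the closed unit disc, and let a subgroup $G$ of $O(2)$ act on functions on $\Omega$ and on $\pO=S^1$ by composition with $g^{-1}$. The resulting representation is traceable and preserves $Q_N$. Let $\chi$ be the indicator function of the upper half of $S^1$. Its Fourier coefficients satisfy $|\hat\chi_n|=1/(\pi|n|)$ for odd $n$. Thus $\sum_n|n|\,|\hat\chi_n|^2=\infty$ and $\chi\notin\H^{1/2}(S^1)$.

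\begin{example}
Let $U$ be multiplication by $e^{i\beta}$, where $\beta$ is real and measurable with $\norm{\beta}_\infty<\pi$. Then $W=\{0\}$ and $A_U$ is multiplication by $-\tan(\beta/2)$, so $T_U$ is a Robin Laplacian. By Theorem~\ref{thm:main}, $Q_U$ is $G$-invariant iff $\beta\circ g=\beta$ almost everywhere for each $g\in G$. This includes unitaries that are not admissible. For instance, if $\beta=\frac{\pi}{2}\chi$, then $A_U$ maps the constant function $1$ to $-\chi$.
\end{example}

\begin{example}
Let $G=SO(2)$ and $U=2P-\1$, where $P$ is the orthogonal projection onto $\mathbb{C}\chi$. The spectrum of $U$ is $\{-1,1\}$, and we have $W^\perp=\mathbb{C}\chi$ and $A_U=0$. So $U$ has spectral gap at $-1$ and is admissible. However, $X_U=\{0\}$, so $Q_U$ is the Dirichlet form, which is $G$-invariant. The rotation by $\pi$ sends $\chi\in W^\perp$ to $1-\chi\in W$, and therefore does not commute with $U$. Hence the first hypothesis of Theorem~\ref{thm:main}\,(ii) cannot be omitted, even for admissible unitaries. In this example the unitary of Corollary~\ref{cor:general} is $\widetilde U=-\1$.
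\end{example}

\end{document}
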